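\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[matrix,arrow]{xy}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\Nich}{\mathfrak{B}_p}
\newcommand{\X}{\mathscr{X}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\fx}{\mathsf{x}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aint}[1]{\langle#1\rangle}

\begin{document}

\title[Fusion from one generating vector]{Fusion for a rank-1 Nichols
  algebra from one generating vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

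\begin{abstract}
  We give a short proof of Semikhatov's decomposition of the product
  of two simple Yetter--Drinfeld modules over a rank-1 Nichols
  algebra.  A module generated by one vector of a given weight is
  determined by its character, and both sides of the decomposition are
  such modules.  The fusion algebra of the $(p,1)$ logarithmic models,
  realized by loop operators, then follows by taking a trace.
\end{abstract}

\maketitle

\section{Introduction}
The triplet $W$-algebra of the $(p,1)$ logarithmic model of conformal
field theory has two well-studied algebraic counterparts.  One is a
quantum $s\ell_2$ at a $2p$th root of unity~\cite{FGST}.  The other,
proposed by Semikhatov and Tipunin~\cite{ST}, is the rank-1 Nichols
algebra $\Nich$ of dimension $p\geq2$.  The simple Yetter--Drinfeld
$\Nich$-modules $\X(r)_\nu$ are labeled by their dimension
$1\leq r\leq p$ and by $\nu\in\oZ_4$.  We give a short proof of the
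two main results of Semikhatov's paper~\cite{S} about these modules.

The first concerns the endomorphisms $\fx(r)_\nu$ of the identity
functor obtained by encircling a module with a loop colored by
$\X(r)_\nu$ (see~\eqref{loop}).  \textit{They depend on $\nu$ only
  modulo~$2$ and form a basis of a $2p$-dimensional commutative
  algebra, in which}
\begin{equation}\label{algebra}
  \fx(r_1)_{\nu_1}\fx(r_2)_{\nu_2}
  =\sum_{\substack{s=|r_1-r_2|+1\\ \text{step}=2}}^{p-1-|r_1+r_2-p|}
  \fx(s)_{\nu_1+\nu_2}
  +\sum_{\substack{s=2p-r_1-r_2+1\\ \text{step}=2}}^{p}
  \fp(s)_{\nu_1+\nu_2},
\end{equation}
where $\fp(s)_\nu=2\fx(s)_\nu+2\fx(p-s)_{\nu+1}$ for $s<p$ and
$\fp(p)_\nu=\fx(p)_\nu$.  This is the fusion algebra of~\cite{FHST}.

The second was conjectured in~\cite{ST}.  \textit{For all
  $1\leq r_1,r_2\leq p$ and $\nu_1,\nu_2\in\oZ_4$, there is an
  isomorphism of Yetter--Drinfeld modules}
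\begin{equation}\label{fusion}
  \X(r_1)_{\nu_1}\otimes\X(r_2)_{\nu_2}
  \cong\bigoplus_{\substack{s=|r_1-r_2|+1\\ \text{step}=2}}^{p-1-|r_1+r_2-p|}
  \X(s)_{\nu_1+\nu_2}
  \ \oplus\bigoplus_{\substack{s=2p-r_1-r_2+1\\ \text{step}=2}}^{p}
  \PP(s)_{\nu_1+\nu_2}.
\end{equation}
Here, $\PP(p)_\nu=\X(p)_\nu$, and $\PP(s)_\nu$ with $s<p$ is an
indecomposable module of dimension $2p$ with the subquotients
\begin{equation}\label{diamond}
  \vcenter{\xymatrix@R=14pt@C=10pt{
    &\X(s)_\nu\ar[dl]_{E}\ar[dr]^{F}&\\
    \X(p-s)_{\nu-1}\ar[dr]_{F}&&\X(p-s)_{\nu+1}\ar[dl]^{E}\\
    &\X(s)_\nu&}}
\end{equation}
where $F$ stands for the action and $E$ for the coaction.

One point of notation needs correcting.  We label \eqref{diamond} by
its top.  In~\cite{S}, it is labeled by its left corner, so that
$\PP[r]_\nu$ there is our $\PP(p-r)_{\nu+1}$, but the decomposition is
printed with the summands $\PP[s]_{\nu_1+\nu_2}$.  These must be read
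as $\PP(s)_{\nu_1+\nu_2}$: for instance, $\X(2)_0\otimes\X(p)_0$ has
the composition factor $\X(p-1)_0$ twice, whereas $\PP[p-1]_0$ has it
once.  The table of modules for $p=5$ in~\cite[Appendix~B]{S} agrees
with~\eqref{fusion}, and \eqref{algebra} is unaffected.

The proof in~\cite{S} sorts the coinvariants in a $p^4$-dimensional
``two-vertex'' space into cases, and evaluates the loops from a triple
sum for the double braiding.  Quantum-group versions of~\eqref{fusion}
are older.  They are due to Suter~\cite{Su} (also see~\cite{KS}) and,
for doubles of Taft algebras, to Chen~\cite{Ch} (also
see~\cite{EGST}).  The shortest arguments known to us use characters,
after the projective modules~\cite{CGP} or the tilting
modules~\cite{A,STWZ} have been classified and shown to be stable
under the relevant tensor products.

We also compare characters, but in a class of modules that requires no
such preparation:
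\begin{quotation}
  \textit{two modules that are each generated by one vector of
    weight~$d$, and have the same character, are isomorphic.}
\end{quotation}
The proof takes one paragraph.  Both sides of~\eqref{fusion} are
generated by one vector of the same weight, and the equality of their
characters is the classical Clebsch--Gordan rule.  We need no
classification of modules, no projectivity, no induction on $r_1$ or
$r_2$, and no $q$-binomial identities.

The ingredients have a history.  That the product of a lowest-weight
and a highest-weight vector generates a tensor product goes back
to~\cite{PRV}; see \cite[\S23.3]{L} for quantum groups and~\cite{H}
for a use at a root of unity.  Treating a module as a chain of modules
over a polynomial ring is standard for generalized Weyl
algebras~\cite{DGO}.  The multiplicativity of loops is a form of
Drinfeld's homomorphism~\cite{D} and is also shown in~\cite{S}.  The
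description of~\eqref{algebra} by Chebyshev polynomials in the Casimir
element is from~\cite{FGST}.  Our contribution is the use of the
displayed statement in place of the theory of projective or tilting
modules.

In Sec.~\ref{sec:Nich}, we express the action and coaction by two
operators.  We prove \eqref{fusion} in Sec.~\ref{sec:modules} and
\eqref{algebra} in Sec.~\ref{sec:loops}.  Appendix~\ref{app:YD} lists
the general facts about Yetter--Drinfeld modules that we use.

\section{The rank-one Nichols algebra}\label{sec:Nich}

\subsection*{Notation}
We write $\q^x=e^{i\pi x/p}$, $\Aint{r}=(\q^{2r}-1)/(\q^2-1)$, and
$\Aint{r}!=\Aint{1}\cdots\Aint{r}$.  Vector spaces are complex,
finite-dimensional, and graded by a \textit{weight} $h\in\oZ_{4p}$,
and morphisms preserve the weight.  Vectors $y$ and $z$ of weights $h$
and $k$ are braided by $\Psi(y\otimes z)=\q^{hk/2}z\otimes y$.  The
operator $K$ acts as $\q^h$ in weight~$h$.

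\subsection{Action and coaction}
The braided Hopf algebra $\Nich=\oC[F]/(F^p)$ is generated by an
element $F$ of weight $-2$.  In the basis $F(r)=F^r/\Aint{r}!$,
$0\leq r\leq p-1$, its coproduct is
$\Delta F(r)=\sum_{j=0}^rF(j)\otimes F(r-j)$.  By coassociativity,
every coaction has the form
\begin{equation*}
  \delta y=\sum_{r=0}^{p-1}F(r)\otimes E^ry
\end{equation*}
for an operator $E$ that raises the weight by~$2$.  Submodules and
morphisms of Yetter--Drinfeld modules are therefore just the graded
subspaces and maps compatible with $E$ and~$F$.  The definitions in
Appendix~\ref{app:YD} give
\begin{gather}
  \label{EF}
  EF-\q^2FE=1-K^{-2},\\
  \label{tensor}
  G(y\otimes z)=Gy\otimes z+K^{-1}y\otimes Gz\qquad(G=E,F),\\
  \label{braiding}
  \B(y\otimes z)=\sum_{r=0}^{p-1}\q^{(h+2r)k/2}F(r)z\otimes E^ry,
\end{gather}
where $\B$ is the braiding of Yetter--Drinfeld modules, and $y$ and
$z$ have weights $h$ and~$k$.

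\subsection{The simple modules}
Let $a=r-1-\nu p$.  The Yetter--Drinfeld module $\X(r)_\nu$
of~\cite{ST,S} has the basis $V^a_j$, $0\leq j\leq r-1$, with $V^a_j$
of weight $a-2j$ and
\begin{equation}\label{simple}
  EV^a_j=V^a_{j-1},\qquad
  FV^a_j=(1-\q^{2(j-a)})\Aint{j+1}V^a_{j+1}
\end{equation}
(where $V^a_{-1}=V^a_r=0$).  The coefficient in $FV^a_j$ is nonzero
for $j<r-1$, so each $V^a_j$ generates the module.

\subsection{The Casimir operator}
We set $e=(\q-\q^{-1})KE$ and $c_h=\q^{h+1}+\q^{-h-1}$.  Then
\eqref{EF} says that $eF-Fe=c_h-c_{h-2}$ in weight~$h$.  Equivalently,
there is an operator $C$ such that, for every $h$,
\begin{equation}\label{Casimir}
  Fe=C-c_h\ \text{ in weight }h,\qquad
  eF=C-c_h\ \text{ in weight }h+2.
\end{equation}
These formulas show that $C$ commutes with $e$ and $F$.  Applying the
first one to $V^a_0$, we see that $C$ acts on $\X(r)_\nu$ as the
scalar $c_a=(-1)^\nu\,2\cos(\pi r/p)$.

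\section{Modules generated by one vector}\label{sec:modules}
In this section, weights and the labels $\nu$ are integers.  A
\textit{module} is a finite-dimensional $\oZ$-graded space
$\M=\bigoplus_h\M_h$ with operators $E$ and $F$ of degrees $2$ and
$-2$ that satisfy~\eqref{EF}.  Its character is
$\ch\M=\sum_h(\dim\M_h)\,t^h$.  The $\X(r)_\nu$ and their tensor
products are modules in this sense.

\subsection{The character determines the module}\label{sec:key}
\textit{A module generated by one vector of weight $d$ is determined,
  up to isomorphism, by $d$ and its character.}

\begin{proof}
  Let $w_d$ generate $\M$, and set $w_{d+2j}=e^jw_d$ and
  $w_{d-2j}=F^jw_d$ for $j>0$.  By~\eqref{Casimir},
  \begin{equation}\label{chain}
    \begin{alignedat}{3}
      ew_h&=w_{h+2},&\qquad Fw_{h+2}&=(C-c_h)w_h&\qquad&(h\geq d),\\
      Fw_{h+2}&=w_h,&\qquad ew_h&=(C-c_h)w_{h+2}&\qquad&(h<d).
    \end{alignedat}
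  \end{equation}
  Thus $\bigoplus_h\oC[C]w_h$ is a submodule, and so it is all
  of~$\M$.  Hence $\M_h=\oC[C]w_h\cong\oC[u]/(g_h)$, where $g_h(u)$ is
  the characteristic polynomial of $C$ on $\M_h$.  Since \eqref{chain}
  gives the action of $e$ and $F$, it remains to recover the $g_h$
  from the character.  The map $e:\M_h\to\M_{h+2}$ is onto for
  $h\geq d$, and $F:\M_{h+2}\to\M_h$ is onto for $h<d$.  In either
  case, $C=c_h$ on the kernel, by~\eqref{Casimir}.  Therefore
  \begin{equation*}
    g_h(u)/g_{h+2}(u)=(u-c_h)^{\dim\M_h-\dim\M_{h+2}}.
  \end{equation*}
  As $g_h=1$ for large $h$, this determines every~$g_h$.
\end{proof}

\subsection{The modules $\PP(s)_\nu$}\label{sec:P}
We now use \eqref{chain} as a definition.  Let $1\leq s\leq p-1$ and
$n=s-1-\nu p$.  From
$c_n-c_{n-2j}=(\q^j-\q^{-j})(\q^{n+1-j}-\q^{j-n-1})$, we have
\begin{equation}\label{breaks}
  c_{n-2j}=c_n\quad\Longleftrightarrow\quad
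  j\equiv0\ \text{ or }\ j\equiv s\pmod p.
\end{equation}
The weights $n-2j$ in the three consecutive intervals
\begin{equation*}
  s-p\leq j<0,\qquad 0\leq j<s,\qquad s\leq j<p
\end{equation*}
are those of $\X(p-s)_{\nu-1}$, $\X(s)_\nu$, and $\X(p-s)_{\nu+1}$,
respectively.  We take the weight spaces of $\PP=\PP(s)_\nu$ to be
$\oC[N]/(N^2)$ in the middle interval, $\oC[N]/(N)$ in the other two,
and zero elsewhere.  Let $w_h$ be the class of $1$ in weight~$h$, put
$C=c_n+N$, and define $\oC[N]$-linear maps $e$ and $F$
by~\eqref{chain} with $d=n$.

These maps are well defined.  Indeed, the spaces in weights $h=n-2j$
and $h+2$ differ only for $j=s-p$, $0$, $s$, and $p$.  There,
$C-c_h=N$ by~\eqref{breaks}, and the two maps are the projection
$\oC[N]/(N^{m+1})\to\oC[N]/(N^m)$ and multiplication by $N$ in the
opposite direction.  Relations~\eqref{Casimir} hold by construction,
so $\PP$ is a module.  It is generated by $w_n$, and $C$ has the
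single eigenvalue $c_n=(-1)^\nu\,2\cos(\pi s/p)$ on it.

Between neighboring weights in the same interval, $C-c_h$ is
invertible by~\eqref{breaks}, so $e$ and $F$ are bijective.  This has
two consequences.

\subsubsection{}\label{sec:P-gen}
\textit{If $h$ is any weight of $\X(s)_\nu$, then $w_h$ generates
  $\PP(s)_\nu$.}  Indeed, $e^jw_{n-2j}$ is $w_n$ times a unit of
$\oC[N]/(N^2)$ for $0\leq j<s$.

\subsubsection{}\label{sec:P-structure}
\textit{The module $\PP(s)_\nu$ is indecomposable and has the
  structure~\eqref{diamond}.}  Consider the submodules
$N\PP\subset\ker N$.  Both $N\PP$ and $\PP/\ker N$ occupy the middle
interval, and $\ker N/N\PP$ is the direct sum of two pieces that
occupy the outer intervals.  Each of these four pieces has
one-dimensional weight spaces and is generated by its highest vector.
By~\ref{sec:key}, it is the simple module with those weights.  The
arrows in~\eqref{diamond} are the following cases of~\eqref{chain},
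with $k=n-2s$:
\begin{equation*}
  ew_n=w_{n+2},\qquad Fw_{n+2}=Nw_n,\qquad
  Fw_{k+2}=w_k,\qquad ew_k=Nw_{k+2}.
\end{equation*}
An endomorphism is determined by the image of $w_n$, so the
endomorphism ring is the local ring $\oC[N]/(N^2)$.  The weights of
$\PP$ are distinct modulo $4p$, so this remains true for the
$\oZ_4{}_p$-grading.

\medskip

Any module with the structure~\eqref{diamond} is generated by a vector
of weight $n$ that is nonzero in its top, and is therefore isomorphic
to $\PP(s)_\nu$ by~\ref{sec:key}.  In particular, our module is the
one constructed in~\cite{S}.

\subsection{Proof of decomposition~\eqref{fusion}}
Put $a_i=r_i-1-\nu_ip$, $\nu=\nu_1+\nu_2$, and $d=r_2-r_1-\nu p$.  We
check that \ref{sec:key} applies to the two sides.

\subsubsection{}
\textit{The left-hand side is generated by the vector
  $w=V^{a_1}_{r_1-1}\otimes V^{a_2}_0$, of weight~$d$.}
By~\eqref{tensor}, $E^jw=V^{a_1}_{r_1-1-j}\otimes V^{a_2}_0$, so the
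submodule generated by $w$ contains
$\X(r_1)_{\nu_1}\otimes V^{a_2}_0$.  If it contains
$\X(r_1)_{\nu_1}\otimes z$, then, again by~\eqref{tensor}, it contains
$\X(r_1)_{\nu_1}\otimes Fz$.  The vectors $F^jV^{a_2}_0$ span
$\X(r_2)_{\nu_2}$, and the claim follows.

\subsubsection{}
\textit{The right-hand side is generated by a vector of weight~$d$.}
Every $s$ in~\eqref{fusion} satisfies $s-1\geq|r_1-r_2|$ and
$s-1\equiv r_1-r_2\pmod2$, so $d$ is a weight of $\X(s)_\nu$.
By~\eqref{simple} and~\ref{sec:P-gen}, each summand has a generator of
weight~$d$.  The labels $s$ of the summands are distinct and lie
between $1$ and $p$, so the eigenvalues $(-1)^\nu\,2\cos(\pi s/p)$ of
$C$ on them are distinct.  The projections onto the summands are
therefore polynomials in $C$, and the sum of the generators generates
the direct sum.

\subsubsection{}
\textit{The characters agree.}  With
$[r]=t^{r-1}+t^{r-3}+\dots+t^{1-r}$, we have
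\begin{equation*}
  \ch\X(r)_\nu=t^{-\nu p}[r],\qquad
  \ch\PP(s)_\nu=t^{-\nu p}\bigl([s]+[2p-s]\bigr)\quad(s<p),
\end{equation*}
and
\begin{equation*}
  [r_1][r_2]=\sum_{\substack{s=|r_1-r_2|+1\\ \text{step}=2}}^{r_1+r_2-1}[s].
\end{equation*}
If $r_1+r_2\leq p$, these terms match the first sum in~\eqref{fusion},
and the second sum is empty.  Otherwise, the terms with
$s\leq2p-r_1-r_2-1$ match the first sum.  The remaining values of $s$
form a range symmetric under $s\mapsto2p-s$, and pairing $s$ with
$2p-s$ gives the second sum.

\medskip

By~\ref{sec:key}, the two sides are isomorphic.  We now reduce the
weights modulo $4p$.  The left-hand side is a Yetter--Drinfeld module,
and hence so is each of its summands.  (This covers every
$\PP(s)_\nu$, since it occurs in $\X(p)_\nu\otimes\X(p+1-s)_0$.)  The
isomorphism commutes with $E$ and $F$, that is, with the coaction and
the action.  This proves~\eqref{fusion}.\qed

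\smallskip

The version for the entwined category of~\cite{S}, in which $\nu$ and
$\nu+2$ are identified, follows by reducing the weights further,
modulo~$2p$.

\section{Duality and the fusion algebra}\label{sec:loops}

\subsection{The loop is a trace}
Let $\Z=\X(r)_\nu$ and $a=r-1-\nu p$.  The ribbon map of~\cite{S} acts
on $\Z$ as $\vartheta=\q^{a(a+2)/2}$.  The loop operator on a
Yetter--Drinfeld module $\Y$ is defined there as
\begin{equation}\label{loop}
  \fx(r)_\nu=(\id\otimes\beta)(\B^2\otimes\id)(\id\otimes\coev),
  \qquad
  \beta=\ev\circ\B\circ(\vartheta\otimes\id),
\end{equation}
where $\B^2=\B_{\Z,\Y}\B_{\Y,\Z}$ and
$\beta:\Z\otimes{}^\vee\!\Z\to\oC$.  We claim that
$\fx(r)_\nu=\chi_{\X(r)_\nu}$, where $\chi_\Z$ is defined for
\textit{any} Yetter--Drinfeld module $\Z$ as the partial trace
\begin{equation}\label{trace}
  \chi_\Z=\tr_\Z\bigl((\id\otimes K)\,\B^2\bigr):\Y\to\Y.
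\end{equation}

Since $\ev$ is a morphism, \eqref{tensor} gives
$(G\phi)(z)=-\phi(KGz)$ for $\phi\in{}^\vee\!\Z$ and $G=E,F$.  Every
weight-preserving map $\Z\otimes{}^\vee\!\Z\to\oC$ has the form
$\beta_T(z\otimes\phi)=\phi(KTz)$ with a weight-preserving
$T:\Z\to\Z$, and
\begin{equation*}
  \beta_T\bigl(G(z\otimes\phi)\bigr)=\phi\bigl(K(TG-GT)z\bigr).
\end{equation*}
Thus $\beta_T$ is a morphism exactly when $T$ is.  Now \eqref{trace}
is the composition in~\eqref{loop} with $\beta_{\id}$ in place of
$\beta$, so $\chi_\Z$ is an endomorphism of the identity functor.  For
$\Z=\X(r)_\nu$, Schur's lemma shows that $\beta$ is a multiple of
$\beta_{\id}$.  Take $z=V^a_0$ and $\phi$ of weight $-a$ with
$\phi(z)=1$.  Because $Ez=0$, Eq.~\eqref{braiding} gives
$\beta(z\otimes\phi)=\q^{a(a+2)/2-a^2/2}=\q^a=\beta_{\id}(z\otimes\phi)$.
Hence $\beta=\beta_{\id}$, as claimed.

\subsection{Sums and products of loops}\label{sec:hom}
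For a submodule $\Z'\subset\Z$, the operator $(\id\otimes K)\B^2$
preserves $\Y\otimes\Z'$, and hence $\chi_\Z=\chi_{\Z'}+\chi_{\Z/\Z'}$.
Next, the braiding axioms give
\begin{equation*}
  \B^2_{\Y,\Z\otimes\W}=(\B_{\Z,\Y}\otimes\id)
  (\id\otimes\B^2_{\Y,\W})(\B_{\Y,\Z}\otimes\id).
\end{equation*}
Multiplying by $K$ on $\W$ and taking the trace over $\W$, we obtain
$\B_{\Z,\Y}(\id\otimes\chi_\W)\B_{\Y,\Z}$.  By naturality of $\B$,
this equals $(\chi_\W\otimes\id)\B^2_{\Y,\Z}$.  Doing the same for
$\Z$ gives $\chi_{\Z\otimes\W}=\chi_\W\chi_\Z$.  Being endomorphisms
of the identity functor, the two factors commute.

\subsection{Proof of relations~\eqref{algebra}}
The module $\X(1)_\nu$ is one-dimensional, of weight $-\nu p$.  On
vectors of weight $h$ in $\Y$, Eq.~\eqref{trace} therefore gives
$\fx(1)_\nu=\q^{-\nu p(h+1)}$.  That is, $\fx(1)_\nu=J^\nu$, where
$J=(-1)^{h+1}$.  Since $\X(r)_\nu\cong\X(r)_0\otimes\X(1)_\nu$
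by~\eqref{fusion}, we have $\fx(r)_\nu=J^\nu\fx(r)_0$, which depends
on $\nu$ only modulo~$2$.  It now follows from \eqref{diamond}
and~\ref{sec:hom} that $\chi_{\PP(s)_\nu}=\fp(s)_\nu$.  Applying
$\chi$ to~\eqref{fusion} yields~\eqref{algebra}.\qed

\subsection{Linear independence}
We first show that $\fx(2)_0=C$.  Let $z_0=V^1_0$ and $z_1=V^1_1$, so
that $Fz_0=(1-\q^{-2})z_1$ and $Ez_1=z_0$.  For $y$ of weight $h$,
Eq.~\eqref{braiding} reads
\begin{align*}
  \B(y\otimes z_0)&=\q^{h/2}\bigl(z_0\otimes y+(\q-\q^{-1})z_1\otimes Ey\bigr),\\
  \B(y\otimes z_1)&=\q^{-h/2}z_1\otimes y,\\
  \B(z_0\otimes y)&=\q^{h/2}y\otimes z_0,\\
  \B(z_1\otimes y)&=\q^{-h/2}y\otimes z_1+\q^{h/2}Fy\otimes z_0.
\end{align*}
The diagonal entries of $\B^2$ at $z_0$ and $z_1$ are thus
$\q^h+\q^{h+1}(\q-\q^{-1})FE$ and $\q^{-h}$.  Multiplying them by $\q$
and $\q^{-1}$ and adding, we get $c_h+Fe=C$.

The operator $C$ has the eigenvalue $2$ on $\X(p)_1$, the eigenvalue
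$-2$ on $\X(p)_0$, and a Jordan block of size $2$ with the eigenvalue
$2\cos(\pi s/p)$ on $\PP(s)_0$ for each $1\leq s\leq p-1$.  Hence
$1,C,\dots,C^{2p-1}$ are linearly independent.  By~\eqref{algebra},
they lie in the span of the $2p$ operators $\fx(r)_\nu$,
$\nu\in\oZ_2$.  These operators are therefore independent, and the
algebra they span is $\oC[C]$.\qed

\subsection{Explicit form of the loops}
For $r_2=2$, relations~\eqref{algebra} become the recursion
$\fx(r+1)_0=C\,\fx(r)_0-\fx(r-1)_0$, $2\leq r\leq p-1$.  Thus, on
every Yetter--Drinfeld module,
\begin{equation*}
  \fx(r)_\nu=J^\nu\,U_r(C),\qquad
  U_r(t+t^{-1})=\frac{t^r-t^{-r}}{t-t^{-1}}.
\end{equation*}
On $\X(r')_{\nu'}$, this is the eigenvalue found in~\cite{S},
\begin{equation*}
  (-1)^{\nu'(r+1)+\nu r'+p\nu\nu'}\sum_{j=1}^r\q^{r'(r+1-2j)}.
\end{equation*}
On the module in~\ref{sec:P}, where $C=c_n+N$, we have
$U_r(C)=U_r(c_n)+U_r'(c_n)N$, and the second term maps the top
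of~\eqref{diamond} to its bottom.

\section{Conclusion}
Neither \ref{sec:key} nor the existence of a generating vector in the
tensor product relies on $\q$ being a root of unity.  That assumption
matters when the summands are identified: the terms $[s]$ and $[2p-s]$
of the Clebsch--Gordan sum have the same Casimir eigenvalue, and on a
weight space spanned by the $C^jw_h$, a repeated eigenvalue forces a
Jordan block.  This is the origin of the modules~\eqref{diamond}.  The
argument uses rank~$1$ in an essential way, since every monomial in
$e$ and $F$ that preserves a weight space acts on it as a polynomial
in the single operator~$C$.

\appendix
\section{Yetter--Drinfeld modules}\label{app:YD}
Let $m$ denote the product in $\Nich$.  A Yetter--Drinfeld module is a
graded space $\Y$ with an action $\mu:\Nich\otimes\Y\to\Y$ and a
coaction $\delta:\Y\to\Nich\otimes\Y$ such that
\begin{multline}\label{YD}
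  (m\otimes\id)(\id\otimes\Psi)(\delta\mu\otimes\id)
  (\id\otimes\Psi)(\Delta\otimes\id)\\
  =(m\otimes\mu)(\id\otimes\Psi\otimes\id)(\Delta\otimes\delta).
\end{multline}
We use the following standard facts, valid for any Hopf algebra with
an invertible antipode in a rigid braided category~\cite{Besp}.
Yetter--Drinfeld modules form a braided monoidal category.  The
action and the coaction on a tensor product, and the braiding, are
respectively
\begin{gather*}
  (\mu\otimes\mu)(\id\otimes\Psi\otimes\id)(\Delta\otimes\id\otimes\id),
  \qquad
  (m\otimes\id\otimes\id)(\id\otimes\Psi\otimes\id)(\delta\otimes\delta),\\
  \B=(\mu\otimes\id)(\id\otimes\Psi)(\delta\otimes\id).
\end{gather*}
The dual space ${}^\vee\!\Z$ of a Yetter--Drinfeld module $\Z$ is again
such a module, and the usual maps $\ev:{}^\vee\!\Z\otimes\Z\to\oC$ and
$\coev:\oC\to\Z\otimes{}^\vee\!\Z$ are morphisms.

Let $y$ have weight $h$.  Applying \eqref{YD} to $F\otimes y$ and
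comparing the coefficients of $F(1)$ gives
$EFy+\q^{-2h}y=y+\q^2FEy$, which is~\eqref{EF}.  The action of $F$ on
$y\otimes z$ and the coefficient of $F(1)$ in $\delta(y\otimes z)$
give~\eqref{tensor}, because moving $F$ past $y$ in either direction
produces the factor~$\q^{-h}$.  Substituting
$\delta y=\sum_rF(r)\otimes E^ry$ in $\B$ gives~\eqref{braiding}.

\end{document}
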